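\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gen}{{\rm Gen}}
\newcommand{\ord}{{\rm ord}}
\begin{document}

\title[Exceptions of quaternary quadratic forms]{Exceptions of quaternary
quadratic forms without $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rouse's paper on quadratic forms representing all odd integers has two main
results. One is the 451-Theorem. The other says that the integers missed by a
positive-definite quaternary form of fundamental discriminant $D$ are
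$O(D^{2+\epsilon})$, and gives a companion bound for the dual forms. We give a
short proof of the second result in full, with explicit constants. The proof
needs no Rankin-Selberg or symmetric power $L$-functions, no Kloosterman sums,
and no evaluation of Gauss sums.

We do not reprove the 451-Theorem, whose list of $46$ integers comes from a
machine search. In that direction we prove by hand a weaker statement, with
$10^{108}$ in place of $451$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{intro}

Lagrange's four-square theorem gave the first example of a positive-definite
quadratic form that takes every positive integer as a value. Ramanujan and
Dickson found all diagonal quaternary forms with this property, and much later
it emerged that the property can be tested on a fixed finite set. For forms with
even cross-terms it is enough to test the integers up to $15$, by the theorem of
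Conway and Schneeberger (see Bhargava \cite{Bhar}). For all integer-valued
forms it is enough to test those up to $290$, by the theorem of Bhargava and
Hanke \cite{BH}. From now on, a \emph{form} over $\Z$ is positive-definite and
integer-valued.

If only the odd integers are required, three variables can suffice. Kaplansky
\cite{Kap} reduced the possible ternary forms to a list of $23$, and he and Jagy
\cite{Jagy} settled $20$ of them. We refer to the assertion that the other three
also represent all odd positive integers as Kaplansky's conjecture. The first
main result of Rouse \cite{Rouse} is the following.

\begin{thmnonum}[``The 451-Theorem'']
Under Kaplansky's conjecture, a form represents every odd positive integer as
soon as it represents $46$ specified odd integers, the largest of which is $451$.
\end{thmnonum}

Its proof examines $24888$ quaternary forms by computer. For thousands of them,
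one needs an analytic bound beyond which every locally represented integer is
represented. Bounds of this kind in terms of the discriminant $D$ and the level
$N$ had been given by Schulze-Pillot \cite{SP} and by Browning and Dietmann
\cite{BD}. The method Rouse developed for the 451-Theorem led to his second main
result \cite[Theorem 6]{Rouse}.

\begin{thmnonum}[Rouse]
Let $n$ be locally represented, but not represented, by a quaternary form. If
$D$ is a fundamental discriminant, then $n \ll_{\epsilon} D^{2+\epsilon}$. If
$N$ is a fundamental discriminant and $D = N^{3}$, then
$n \ll_{\epsilon} D^{1+\epsilon}$.
\end{thmnonum}

Our main purpose is to give a simple proof of this theorem. Let $r_{Q}(n)$ be
the number of representations of $n$ by $Q$, let $\tau(n)$ be the number of
divisors of $n$, and put $\rho(n) = \prod_{p | n} (1 - 1/p)$.

\begin{thm}
\label{main}
Let $Q$ be a quaternary form with discriminant $D$ and level $N$, and put
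$K = 500 \sqrt{\tau(N) \log(2N)}$.

(a) If $D$ is a fundamental discriminant, then $N = D$, and for all $n \geq 1$,
\[
  r_{Q}(n) \geq \frac{24 \rho(nN)\, n}{N^{1/2}} - K N^{1/2} \tau(n) \sqrt{n}.
\]

(b) If $N$ is a fundamental discriminant and $D = N^{3}$, then for all locally
represented $n \geq 1$,
\[
  r_{Q}(n) \geq \frac{3 \rho(nN)\, n}{N^{3/2}} - K \tau(n) \sqrt{n}.
\]
In particular, a locally represented $n$ with $r_{Q}(n) = 0$ satisfies
$n \ll_{\epsilon} D^{2+\epsilon}$ in case (a) and
$n \ll_{\epsilon} D^{1+\epsilon}$ in case (b), with effective constants.
\end{thm}

\begin{rem}
The constants in \cite{Rouse} are ineffective, because the argument there has to
allow for a Siegel zero. Rouse and Thompson \cite{RT} made part (a) explicit
when $D$ is prime, in a form that improves when the dual of $Q$ has large
minimum. The exclusion of Siegel zeros has recently been announced
\cite{OpenAI}. We make no use of it.
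\end{rem}

Write the theta series of $Q$ as $E + C$, where $E$ is an Eisenstein series and
$C$ is a cusp form. For squarefree $n$, our estimate for the coefficients of $C$
needs no hypothesis on the discriminant.

\begin{thm}
\label{general}
For every quaternary form $Q$ and every squarefree $n \geq 1$,
\[
  |r_{Q}(n) - a_{E}(n)| \leq 76000 \sqrt{D \tau(N) \log(2N)}\; \tau(n) \sqrt{n}.
\]
\end{thm}

We have no substitute for the machine search that produces the $46$ integers,
and so this paper does not contain a proof of the 451-Theorem. What we can prove
without a computer is the following unconditional, but numerically much weaker,
statement. The \emph{truant} of a form is the least odd positive integer it
fails to represent, when there is one.

\begin{thm}
\label{weak}
Suppose that a form $Q$, in any number of variables, represents every odd
positive integer less than $10^{108}$. Then either $Q$ represents all odd
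positive integers, or $Q$ represents a ternary form of discriminant at most
$168$ that has a truant greater than $60000$.
\end{thm}

\begin{rem}
The second alternative involves only finitely many ternary forms, and it is the
point at which Kaplansky's conjecture is relevant. Under that conjecture, the
truants of the ternary escalators computed in \cite{Rouse} are at most $77$. For
explicit criteria for universality over number fields, see \cite{KMVY}.
\end{rem}

Like Fomenko, Schulze-Pillot \cite{SP} and Rouse, we bound the Petersson norm
$\|C\|$ and then pass from the norm to the coefficients. The simplification lies
in how these two steps are done.

In \cite{Rouse}, the passage to the coefficients requires a lower bound for the
norm of every newform. This comes from the theorem of Hoffstein and Lockhart
\cite{HL} or, for numerical work, from an explicit zero-free region and a
separate treatment of CM forms. Schulze-Pillot and Yenirce \cite{SPY} work with
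an explicit orthogonal basis, and Waibel \cite{Waibel} uses the Petersson formula
and Weil's bound for Kloosterman sums. We need only observe that the $n$th
coefficient of $C$ is the first coefficient of $C | T(n)$. Deligne's bound
controls the operator norm of $T(n)$, and a first coefficient is controlled by
integrating over a strip. Both facts are classical (for the second, compare
\cite[Section 5.1]{Iwa}). Applying them to $C$ itself, and not to each newform in
turn, is what avoids any loss.

In \cite{Rouse}, the bound on $\|C\|$ comes from the functional equation of a
Rankin-Selberg convolution. We instead expand $\theta_{Q} - \theta_{R}$ at every
cusp, for $R$ in the genus of $Q$, and apply reduction theory. This approach is
taken from Blomer \cite{Blomer}, Rouse \cite{Rouse2} and Waibel \cite{Waibel}.
The last of these is the closest to our work. It proves
$\|C\|^{2} \ll N^{1+\epsilon}$ for all primitive quaternary forms, which has the
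same exponent as our Proposition~\ref{norm} when $D = N$, and is stronger when
$D$ is much larger than $N$. The papers \cite{Rouse2} and \cite{Waibel} determine
the expansions at the cusps, from the Weil representation and from Jordan
splittings respectively, and then estimate second moments of representation
numbers. We show that an upper bound for one Gauss sum and the triangle
inequality are enough.

Section~\ref{back} lists the standard results that we quote. In
Section~\ref{pet} we carry out the two steps just described and deduce
Theorem~\ref{general}. Theorem~\ref{main} is proved in Section~\ref{pfmain}, and
Section~\ref{odd} returns to the odd integers and proves Theorem~\ref{weak}.

\section{Background and notation}
\label{back}

We write a form as $Q(\vec{x}) = \frac{1}{2} \vec{x}^{T} A \vec{x}$. Its Gram
matrix $A$ is \emph{even}, that is, symmetric and integral with even diagonal.
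The discriminant is $D = \det A$. The integers $t$ for which $tA^{-1}$ is even
are the multiples of a positive integer $N$, the level. An integer is locally
represented if it is a value of $Q$ over $\Z_{p}$ for every prime $p$. We put
$e(z) = e^{2 \pi i z}$, and $a_{f}(n)$ denotes the coefficient of $e(nz)$ in $f$.

Let $Q$ be quaternary, and let $\chi_{D}$ be the Kronecker character of
$\Q(\sqrt{D})$. Then $N$ divides $D$, the conductor of $\chi_{D}$ divides $N$, and
\[
  \theta_{Q}(z) = \sum_{n=0}^{\infty} r_{Q}(n) e(nz)
  \in M_{2}(\Gamma_{0}(N), \chi_{D})
\]
(see \cite[Chapter 10]{Iwa}). Thus if $D$ is a fundamental discriminant, then
$N = D \geq 5$ and $\chi_{D}$ is primitive modulo $N$. We also recall that an
even $4 \times 4$ matrix, over $\Z$ or $\Z_{2}$, has determinant $\equiv 0$ or
$1 \pmod{4}$.

By Hermite's reduction theory \cite[Theorem 2.1.1]{Kitaoka}, after a change of
basis in $\Z^{4}$ we have
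\begin{equation}
\label{hermite}
  A = U^{T} {\rm diag}(b_{1}, b_{2}, b_{3}, b_{4})\, U, \qquad
  b_{i} \geq 2 (3/4)^{i-1}, \qquad b_{1} b_{2} b_{3} b_{4} = D,
\end{equation}
with $U$ real, upper triangular and unipotent.

Put $\tilde{Q}(\vec{k}) = \frac{1}{2} \vec{k}^{T} A^{-1} \vec{k}$. For $w$ in the
upper half plane $\H$ and $\vec{u} \in \R^{4}$, Poisson summation gives
\begin{equation}
\label{poisson}
  \sum_{\vec{x} \in \Z^{4}} e\left(-\frac{Q(\vec{x} + \vec{u})}{w}\right)
  = -\frac{w^{2}}{\sqrt{D}} \sum_{\vec{k} \in \Z^{4}}
  e\left(w \tilde{Q}(\vec{k}) + \vec{k} \cdot \vec{u}\right).
\end{equation}

The genus $\Gen(Q)$ is the finite set of classes of forms equivalent to $Q$ over
every $\Z_{p}$. All of them have discriminant $D$ and level $N$. Let $E$ be the
average of $\theta_{R}$ over $R \in \Gen(Q)$, with weights proportional to
$1/\# \Aut(R)$, and let $C = \theta_{Q} - E$. Siegel's theorem \cite{Siegel}
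states that for $n \geq 1$,
\begin{equation}
\label{siegel}
  a_{E}(n) = \frac{4 \pi^{2} n}{\sqrt{D}} \prod_{p} \beta_{p}(n),
\end{equation}
where
\[
  \beta_{p}(n) = \lim_{k \to \infty} p^{-3k}\,
  \# \{ \vec{x} \bmod p^{k} : Q(\vec{x}) \equiv n \pmod{p^{k}} \}.
\]
For $p \nmid nD$, the standard count of points on a nonsingular quadric gives
$\beta_{p}(n) = 1 - \chi_{D}(p) p^{-2}$. Since $\prod_{p} (1 - p^{-2}) = 6/\pi^{2}$,
it follows that
\begin{equation}
\label{siegel2}
  a_{E}(n) \geq \frac{24 n}{\sqrt{D}} \prod_{p | nD} \beta_{p}(n).
\end{equation}

If some $\vec{v} \in \Z_{p}^{4}$ has $Q(\vec{v}) \equiv 0$ and
$A\vec{v} \not\equiv 0 \pmod{p}$, then
\begin{equation}
\label{split}
  Q \cong x_{1} x_{2} + q(x_{3}, x_{4}) \quad \text{over } \Z_{p}
\end{equation}
for some binary form $q$. Indeed, Hensel's lemma lets us assume that
$Q(\vec{v}) = 0$. If $\vec{v}^{T} A \vec{w} = 1$, then $\vec{v}$ and
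$\vec{w} - Q(\vec{w}) \vec{v}$ span a plane on which $Q$ is $x_{1} x_{2}$, and this
plane splits off because its determinant is a unit. By Chevalley's theorem, such
a $\vec{v}$ exists whenever $Q$ has a sublattice of rank at least $3$ with
discriminant prime to $p$.

For $\gamma = \left[\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right]
\in \SL_{2}(\Z)$, let $(f | \gamma)(z) = (cz+d)^{-2} f(\gamma z)$. On the space of
cusp forms $S_{2}(\Gamma_{0}(N), \chi)$ we use the norm
\[
  \|f\|^{2} = \iint_{\Gamma_{0}(N) \backslash \H} |f(x+iy)|^{2} \, dx \, dy,
\]
without dividing by the volume. For real $\chi$, the Fricke involution
$(f | W_{N})(z) = N^{-1} z^{-2} f(-1/(Nz))$ is an isometry of this space.

The Hecke operators satisfy $a_{f | T(n)}(m) = a_{f}(mn)$ when $\gcd(m,n) = 1$.
If $\gcd(n,N) = 1$, or if $\chi$ is primitive modulo $N$, then
$S_{2}(\Gamma_{0}(N), \chi)$ has an orthogonal basis of eigenvectors of $T(n)$,
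and each eigenvalue is the $n$th coefficient of a newform \cite{Li}. Such a
coefficient has absolute value at most $\tau(n) \sqrt{n}$. This is Deligne's
bound \cite{Deligne}, due in weight $2$ to Eichler, Shimura and Igusa, together
with \cite[Theorem 3]{Li} at the primes dividing the level. In either case,
therefore,
\begin{equation}
\label{hecke}
  \| f | T(n) \| \leq \tau(n) \sqrt{n}\, \|f\|.
\end{equation}

\section{Petersson norms}
\label{pet}

We begin with the passage from norms to coefficients. Only the case $m = 1$ is
needed for Theorem~\ref{main}.

\begin{lem}
\label{coeff}
Let $f \in S_{2}(\Gamma_{0}(N), \chi)$ and $\gcd(m,n) = 1$. If $\gcd(n,N) = 1$,
or if $\chi$ is primitive modulo $N$, then
\[
  |a_{f}(mn)| \leq 2 \sqrt{\pi}\, e^{2 \pi m/N} \tau(n) \sqrt{mn}\, \|f\|.
\]
\end{lem}

\begin{proof}
No two points of the strip $0 \leq x < 1$, $y > 1/N$ are equivalent under
$\Gamma_{0}(N)$. For an element with $c = 0$ is an integer translation, and an
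element with $c \neq 0$ sends a point of the strip to one of height at most
$1/(c^{2} y) < 1/N$. Integrating $|g|^{2}$ over the strip, for any cusp form $g$,
gives
\[
  \|g\|^{2} \geq \sum_{j=1}^{\infty} |a_{g}(j)|^{2}
  \int_{1/N}^{\infty} e^{-4 \pi j y} \, dy
  \geq |a_{g}(m)|^{2}\, \frac{e^{-4 \pi m/N}}{4 \pi m}.
\]
Take $g = f | T(n)$ and apply \eqref{hecke}.
\end{proof}

For the rest of the section, $Q$ is an arbitrary quaternary form. We will bound
the nonconstant part of $\theta_{Q}$ at every cusp in terms of the single function
\[
  \vartheta_{Q}(y) = \sum_{\vec{k} \in \Z^{4},\, \vec{k} \neq 0}
  e^{-2 \pi y \tilde{Q}(\vec{k})}.
\]

\begin{lem}
\label{gaussian}
With $y_{0} = \sqrt{3}/2$, we have
$\int_{y_{0}}^{\infty} \vartheta_{Q}(y)^{2} \, dy \leq 196\, D \log(2N)$.
\end{lem}

\begin{proof}
By \eqref{hermite}, $2 \tilde{Q}(\vec{k}) = \sum_{i} (k_{i} + t_{i})^{2}/b_{i}$,
where $t_{i}$ depends only on $k_{1}, \ldots, k_{i-1}$. The sum of a Gaussian over
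a translate of $\Z$ is at most its maximum plus its integral. Summing over
$k_{4}, k_{3}, k_{2}, k_{1}$ in this order gives
\[
  \vartheta_{Q}(y) \leq P(y) - 1, \qquad
  P(y) = \prod_{i=1}^{4} \left(1 + \sqrt{b_{i}/y}\right).
\]
Expanding the product shows that $\sqrt{y}\,(P(y) - 1)$ is decreasing. For
$y \geq y_{0}$, the lower bounds on the $b_{i}$ therefore give
\[
  \sqrt{y}\, \vartheta_{Q}(y) \leq \sqrt{y_{0}}\, P(y_{0})
  = \sqrt{D y_{0}} \prod_{i=1}^{4} \left(b_{i}^{-1/2} + y_{0}^{-1/2}\right)
  \leq 14 \sqrt{D}.
\]
Moreover $\tilde{Q}(\vec{k}) \geq 1/N$ for $\vec{k} \neq 0$, so
$\vartheta_{Q}(y) \leq \vartheta_{Q}(N) e^{-2 \pi (y-N)/N}$ for $y \geq N$.
Splitting the integral at $y = N$, we find that it is at most
\[
  196\, D \left(\log \frac{N}{y_{0}} + \frac{1}{4 \pi}\right)
  \leq 196\, D \log(2N). \qedhere
\]
\end{proof}

\begin{prop}
\label{norm}
The form $C$ is a cusp form, and
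\[
  \|C\| \leq 40 \sqrt{D \tau(N) \log(2N)}.
\]
\end{prop}

\begin{proof}
Since $C$ is a convex combination of the forms $f = \theta_{Q} - \theta_{R}$ with
$R \in \Gen(Q)$, it is enough to prove both claims for such an $f$.

Each coset in $\Gamma_{0}(N) \backslash \SL_{2}(\Z)$ has a representative
$\gamma = \left[\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right]$ with
$c > 0$. We have $\gamma z = a/c - 1/(c^{2} w)$, where $w = z + d/c$. Split the sum
defining $\theta_{Q}(\gamma z)$ into classes $\vec{h} \bmod c$, and apply
\eqref{poisson} with $\vec{u} = \vec{h}/c$. The result is
\begin{equation}
\label{cusp}
  (\theta_{Q} | \gamma)(z) = -\frac{1}{c^{2} \sqrt{D}}
  \sum_{\vec{k} \in \Z^{4}} S(\vec{k})\, e\left(w \tilde{Q}(\vec{k})\right),
\end{equation}
where
\[
  S(\vec{k}) = \sum_{\vec{h} \bmod c}
  e\left(\frac{a Q(\vec{h}) + \vec{k} \cdot \vec{h}}{c}\right).
\]
Squaring in the usual way, and using $\gcd(a,c) = 1$, we get
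\[
  |S(\vec{k})|^{2} \leq \sum_{\vec{v} \bmod c}
  \Bigg| \sum_{\vec{h} \bmod c} e\left(\frac{a \vec{h}^{T} A \vec{v}}{c}\right) \Bigg|
  = c^{4}\, \# \{ \vec{v} \bmod c : A \vec{v} \equiv 0 \pmod{c} \}.
\]
Let $G = \Z^{4}/A\Z^{4}$, a group of order $D$, and let $s$ be the order of $cG$.
The kernel of $A$ on $(\Z/c\Z)^{4}$ has the same order as its cokernel $G/cG$,
namely $D/s$. Since $sc$ annihilates $G$, the matrix $2scA^{-1}$ is even, and so
$N$ divides $2sc$. Hence
\[
  \frac{|S(\vec{k})|^{2}}{c^{4} D} \leq \frac{1}{s} \leq \frac{2 \gcd(c,N)}{N}.
\]
The same bound holds for $R$. The terms $\vec{k} = 0$ in \eqref{cusp} agree for
$Q$ and $R$, because these forms are equivalent modulo $c$. Therefore
\begin{equation}
\label{pointwise}
  |(f | \gamma)(x+iy)|^{2} \leq \frac{2 \gcd(c,N)}{N}
  \left(\vartheta_{Q}(y) + \vartheta_{R}(y)\right)^{2}.
\end{equation}
In particular, $f$ vanishes at every cusp.

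Now $\|f\|^{2}$ is the sum, over the cosets, of the integral of $|f | \gamma|^{2}$
on the standard fundamental domain for $\SL_{2}(\Z)$. That domain lies in the
region $|x| \leq 1/2$, $y \geq y_{0}$. By \eqref{pointwise} and
Lemma~\ref{gaussian},
\[
  \|f\|^{2} \leq 8 \cdot 196\, D \log(2N) \sum_{\gamma} \frac{\gcd(c,N)}{N}.
\]
The cosets correspond to the points $(c : d)$ of $\mathbb{P}^{1}(\Z/N\Z)$, so the
last sum is multiplicative in $N$. When $N = p^{k}$, the $p^{k}$ points $(1 : d)$
contribute $1$ in total. For each $1 \leq j \leq k$, there are at most $p^{k-j}$
points $(c : 1)$ with $\gcd(c,N) = p^{j}$, and they contribute at most $1$. Thus
the sum is at most $\tau(N)$. As $8 \cdot 196 < 40^{2}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $m = \gcd(n,N) \leq N$. Since $n$ is squarefree, $n/m$ is prime to both $m$
and $N$. Apply Lemma~\ref{coeff} to $C$ and the pair $m$, $n/m$. The claim follows
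from Proposition~\ref{norm}, since $80 \sqrt{\pi}\, e^{2 \pi} < 76000$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{pfmain}

In this section $Q$ is a quaternary form with fundamental discriminant $D = N$.
Let $Q^{*} = N \tilde{Q}$ be its dual, with Gram matrix $NA^{-1}$ and discriminant
$N^{3}$, and write $\theta_{Q^{*}} = E^{*} + C^{*}$. Every form in part (b) of the
theorem is such a dual: if its Gram matrix is $B$, then $A = NB^{-1}$ is even and
has determinant $N$. It remains to bound the Eisenstein coefficients from below.

\begin{lem}
\label{eis}
We have $a_{E}(n) \geq 24 \rho(nN)\, n N^{-1/2}$ for all $n \geq 1$, and
$a_{E^{*}}(n) \geq 3 \rho(nN)\, n N^{-3/2}$ for all $n \geq 1$ locally represented
by $Q^{*}$.
\end{lem}

\begin{proof}
We first check that \eqref{split} holds at every prime. For $p \nmid D$ this was
noted in Section~\ref{back}. If $p | D$, then $D$ is not a square in $\Q_{p}$, so
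$Q$ has a primitive zero $\vec{v} \in \Z_{p}^{4}$
\cite[Chapter IV, Theorem 6]{Serre}. If we had $A \vec{v} \equiv 0 \pmod{p}$, then
adjoining $\vec{v}/p$ to $\Z_{p}^{4}$ would give an even Gram matrix whose
determinant is $D/p^{2}$ times the square of a unit. This is impossible, since
$p^{2} \nmid D$ for odd $p$, and $D/4 \equiv 2$ or $3 \pmod{4}$ for $p = 2$. So
\eqref{split} holds.

Next, consider any form $p^{s} x_{1} x_{2} + q(x_{3}, x_{4})$ over $\Z_{p}$, and let
$\nu$ be the number of solutions of $q(x_{3}, x_{4}) \equiv n \pmod{p^{s}}$. For
$k > s$, these give $\nu p^{2(k-s)}$ pairs $(x_{3}, x_{4})$ modulo $p^{k}$. For each
such pair and each unit $x_{1}$ modulo $p^{k}$, there are $p^{s}$ values of $x_{2}$
that make the form congruent to $n$ modulo $p^{k}$. Hence
\begin{equation}
\label{density}
  \beta_{p}(n) \geq \left(1 - \frac{1}{p}\right) \frac{\nu}{p^{s}}.
\end{equation}
For $Q$ we have $s = 0$ and $\nu = 1$, and \eqref{siegel2} gives the first claim.

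Inverting the Gram matrix in \eqref{split} shows that
$Q^{*} \cong p^{s} x_{1} x_{2} + q^{*}(x_{3}, x_{4})$ over $\Z_{p}$, where
$s = \ord_{p}(N)$ and the discriminant of $q^{*}$ has valuation $2s - s = s$. If $n$
is locally represented, then $\nu \geq 1$. When $p$ is odd and divides $N$, we have
$s = 1$ and $q^{*}$ is degenerate modulo $p$. The solutions of $q^{*} \equiv n$ then
form a union of lines, so $\nu \geq p$. Thus $\nu/p^{s} \geq 1$ for every odd $p$.
For $p = 2$ we have $s \leq 3$, so $\nu/p^{s} \geq 1/8$. The second claim follows
from \eqref{density} and \eqref{siegel2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The character $\chi_{N}$ is primitive modulo $N$, so Lemma~\ref{coeff} applies with
$m = 1$ and every $n$. Since $N \geq 5$ and $80 \sqrt{\pi}\, e^{2 \pi/5} < 500$,
Proposition~\ref{norm} gives
\[
  |a_{C}(n)| \leq K N^{1/2} \tau(n) \sqrt{n}.
\]
Together with Lemma~\ref{eis}, this proves (a).

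Taking $\vec{u} = 0$ and $w = Nz$ in \eqref{poisson} shows that
$\theta_{R} | W_{N} = -\sqrt{N}\, \theta_{R^{*}}$ for every $R \in \Gen(Q)$. The
inverse transpose of an equivalence between two forms, over $\Z$ or $\Z_{p}$, is an
equivalence between their duals. So $R \mapsto R^{*}$ is a bijection from $\Gen(Q)$
to $\Gen(Q^{*})$ that preserves $\# \Aut(R)$. It follows, as in \cite{Rouse}, that
$C | W_{N} = -\sqrt{N}\, C^{*}$, and so $\|C^{*}\| = N^{-1/2} \|C\|$.
Lemma~\ref{coeff} now gives
\[
  |a_{C^{*}}(n)| \leq K \tau(n) \sqrt{n},
\]
and with Lemma~\ref{eis} this proves (b).

Finally, $1/\rho(j) \leq \tau(j) \ll_{\delta} j^{\delta}$ for each $\delta > 0$, with
an effective constant. A locally represented $n$ with no representation therefore
satisfies $\sqrt{n} \ll_{\delta} N (nN)^{\delta}$ in case (a), and
$\sqrt{n} \ll_{\delta} N^{3/2} (nN)^{\delta}$ in case (b). Taking $\delta$ small gives
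$n \ll_{\epsilon} N^{2+\epsilon}$ and $n \ll_{\epsilon} N^{3+\epsilon}$. The
discriminants in the two cases are $N$ and $N^{3}$, so these are the stated bounds.
\end{proof}

\section{Forms representing all odd integers}
\label{odd}

In the proof of the 451-Theorem, $8733$ forms of fundamental discriminant are
treated by computing $\|C\|$ numerically and converting it to a bound on
$a_{C}(n)$ (Method 3 of \cite[Section 5]{Rouse}). Lemma~\ref{coeff} performs that
conversion directly. It takes the place of the symmetric fourth power
$L$-function, the zero-free region and the enumeration of CM forms.

\begin{ex}
The form $x^{2} + 3y^{2} + 3yz + 3yw + 5z^{2} + zw + 34w^{2}$ has $D = N = 6780$,
and $\Gamma_{0}(N)$ has index $16416$. Rouse reports that
$3 \|C\|^{2}/(16416 \pi) \leq 0.01079$, and from this he obtains
$|a_{C}(n)| \leq 1199.86\, \tau(n) \sqrt{n}$. The same datum says that
$\|C\|^{2} < 186$, so Lemma~\ref{coeff} gives
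$|a_{C}(n)| \leq 49\, \tau(n) \sqrt{n}$.
\end{ex}

We have not repeated the computations of \cite{Rouse}, and the next proof does not
use them. It is a crude version of Bhargava's escalation method \cite{Bhar}.

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $L$ be the lattice of $Q$, and call $Q(\vec{v})$ the norm of $\vec{v}$. Vectors
of norms $1$ and $3$ in $L$ span a plane on which $Q$ is $x^{2} + bxy + 3y^{2}$ with
$|b| \leq 3$. Over $\Q$ this is the norm form of $\Q(\sqrt{-2})$, $\Q(\sqrt{-3})$ or
$\Q(\sqrt{-11})$. The prime $5$ is inert in the first two fields and $7$ is inert in
the third, so $L$ has a vector of norm $5$ or $7$ outside this plane. Let $T$ be the
intersection of $L$ with the rational span of the three vectors. By Hadamard's
inequality, its discriminant $\Delta$ is at most $2 \cdot 6 \cdot 14 = 168$. Also
$\Delta$ is even, because $T$ has odd rank. If $T$ has no truant, or has a truant
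greater than $60000$, we are done. So assume that $T$ has a truant $t \leq 60000$.

It suffices to show that $L$ represents each odd squarefree $n \geq 10^{108}$.
Suppose that it misses such an $n$. Let $m$ be the least positive residue of $n$
modulo $8 \prod p^{2}$, the product being over the odd primes dividing $\Delta$. Then
$m$ is odd, $m \leq 8 \cdot 84^{2} < 60000$, and $n/m$ is the square of a $p$-adic
unit for each $p | \Delta$. Adjoin to $T$ a vector of $L$ of norm $t$ if $T$
represents $m$, and one of norm $m$ otherwise. This vector lies outside the rational
span of $T$. We obtain a quaternary sublattice of $L$ that contains $T$, represents
$m$, and has discriminant
\[
  D \leq 168 \cdot 2 \cdot 60000 < 2.1 \cdot 10^{7}.
\]
From now on $Q$, $A$, $N$, $E$ and $\beta_{p}$ refer to this sublattice.

If $p \nmid \Delta$, then \eqref{split} holds because of $T$, and \eqref{density}
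gives $\beta_{p}(n) \geq 1 - 1/p$. If $p | \Delta$, the choice of $m$ provides
$\vec{x} \in \Z_{p}^{4}$ with $Q(\vec{x}) = n$. Let $p^{j}$ be the largest power of $p$
dividing $A\vec{x}$. Since $\vec{x}^{T} A \vec{x} = 2n$ is squarefree, $j \leq 1$. We
have
\[
  Q(\vec{x} + p^{j+1} \vec{u})
  = n + p^{2j+1} \left(\ell(\vec{u}) + p\, Q(\vec{u})\right),
\]
where $\ell$ is a linear form that is nonzero modulo $p$. By Hensel's lemma, the
values of $\ell + pQ$ are equidistributed modulo every power of $p$. Hence
$\beta_{p}(n) \geq p^{-4(j+1)} p^{2j+1} \geq p^{-5}$. Now \eqref{siegel2} gives
\[
  a_{E}(n) \geq \frac{24 \rho(n) \rho(D)\, n}{168^{5} \sqrt{D}}.
\]

The integer $D$ has at most $8$ prime factors, so
$\rho(D) \geq \prod_{i=2}^{9} (1 - 1/i) = 1/9$. From $N \leq D$ and
$\tau(N) \leq 2\sqrt{N}$ we get $\sqrt{\tau(N) \log(2N)} < 425$. As $r_{Q}(n) = 0$,
Theorem~\ref{general} yields
\[
  \frac{\rho(n) \sqrt{n}}{\tau(n)} \leq
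  \frac{76000}{24} \cdot 168^{5} \cdot (2.1 \cdot 10^{7}) \cdot 9 \cdot 425
  < 10^{26}.
\]
The left side equals $n^{1/4} \prod_{p | n} (p-1)/(2p^{3/4})$. The factors with
$p \geq 23$ exceed $1$. Those with $3 \leq p \leq 19$ are less than $1$, and the
product of all seven exceeds $1/9$. Thus $n^{1/4} < 10^{27}$, which contradicts
$n \geq 10^{108}$.
\end{proof}

\end{document}
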